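\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\FBL}{\operatorname{FBL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal{N})}
\newcommand{\cfk}{\operatorname{cf}[\kappa]^{\leq\omega}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{The exact defect of order denseness in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azouzi and Dhifaoui showed that $\FVL[E]$ is not order dense in $\FBL^{(p)}[E]$ when the Banach space $E$ is infinite-dimensional. We determine exactly how many generators must be added to $\FVL[E]$ to obtain an order dense sublattice. For separable $E$ the answer is the cofinality of the Lebesgue null ideal if $p<\infty$, and the dominating number if $p=\infty$. We find this number for every $E$, and for the free Banach lattice associated with any class of Banach lattices, provided that it is a lattice of functions on $E^*$. In the same generality, the homomorphism induced by an operator has order dense range only when it is onto. This extends a recent theorem of Pariente-Mart\'{\i}n and Tradacete. The main tool is the stability of all these lattices under Lipschitz regularization.
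\end{abstract}

\section{Introduction}

Free Banach lattices were introduced over sets by de Pagter and Wickstead \cite{dPW}, and over Banach spaces by Avil\'{e}s, Rodr\'{\i}guez and Tradacete \cite{ART}. Restricting the class of lattices in the universal property gives further free objects, such as the free $p$-convex Banach lattice $\FBL^{(p)}[E]$ \cite{JLTTT,OTTT} and the free Banach lattice with an upper $p$-estimate \cite{GLTT}. Each of them is a completion of the free vector lattice $\FVL[E]$, and it is natural to ask how much of its order structure is already seen by $\FVL[E]$.

Azouzi and Dhifaoui \cite{AD} proved that $\FVL[E]$ is order dense in $\FBL^{(p)}[E]$ only when $\dim E<\infty$. This corrected a statement of \cite{OTTT}; see also \cite{Corr}. Pariente-Mart\'{\i}n and Tradacete \cite{PMT} then showed that, for $p<q$, the lattice $\FBL^{(p)}[E]$ is order dense, or majorizing, in $\FBL^{(q)}[E]$ only when the two coincide. They also proved that a nonzero induced homomorphism $\overline T:\FBL^{(p)}[F]\to\FBL^{(p)}[E]$ is order continuous exactly when it is an isomorphic embedding. Related results on regularity and on the Fatou property are due to Ianina and Oikhberg \cite{IO}.

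These results on order denseness are qualitative, and they concern the $p$-convex scale. We remove both limitations. For a sublattice $Z$ of a vector lattice $X$, let the \emph{defect} $\Delta(Z,X)$ be the least cardinality of a set $D\subseteq X$ such that the sublattice generated by $Z\cup D$ is order dense in $X$. The theorem of \cite{AD} says that $\Delta(\FVL[E],\FBL^{(p)}[E])\neq0$ for infinite-dimensional $E$. We prove that, if $\kappa$ is the density character of such a space, then
\[
\Delta\big(\FVL[E],\FBL^{(p)}[E]\big)=
\begin{cases}
\cofN\cdot\cfk & \text{if }1\leq p<\infty,\\
\dd\cdot\cfk & \text{if }p=\infty.
\end{cases}
\]
The cardinals are recalled in Section 2; the factor $\cfk$ equals $1$ for separable $E$. In fact, Theorem \ref{Main} shows that the first value is taken by every free Banach lattice of functions on $E^*$ other than $\FBL^{(\infty)}[E]$, whatever class of Banach lattices defines it. Theorem \ref{Onto} shows that an induced homomorphism between any two such free lattices has order dense range only if it is onto. The first result of \cite{PMT} quoted above, on order denseness, is the case of the identity operator and two $p$-convex classes. In that case we also compute the defect for separable $E$, except in one borderline situation with $q=2$, where we only obtain bounds (Theorem \ref{PQ}).

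The approach of \cite{PMT} uses the domination of elements of $\FBL^{(p)}[E]$ by seminorms, namely support functions of $p$-compact sets. We do not know whether convex majorants exist for a general class. We show instead that the universal property alone provides \emph{Lipschitz} majorants with control of the norm, and that these suffice.

Section 2 fixes the setting and lists the facts we borrow. Section 3 starts with the Lipschitz regularization and continues with the three theorems. It ends by extending to all our lattices the necessary condition for order continuity from \cite{PMT} and a theorem of \cite{IO}.

\section{Preliminaries}

\textbf{Free Banach lattices.} All spaces are real, $E$ and $F$ are nonzero Banach spaces, and sublattices are linear but not necessarily closed. A sublattice $Z$ of $X$ is \emph{order dense} if for each $0<f\in X$ there is $g\in Z$ with $0<g\leq f$. Let $H[E]$ be the vector lattice of positively homogeneous functions on $E^*$, ordered pointwise. Then $\FVL[E]$ is the sublattice generated by the functions $\delta_x(x^*)=x^*(x)$, $x\in E$. The lattice $\FBL^{(p)}[E]$ is the closure of $\FVL[E]$ among the functions in $H[E]$ for which
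\[
\|f\|_{p}=\sup\Big\{\Big(\sum_{k=1}^n|f(x_k^*)|^p\Big)^{1/p}:\ n\in\N,\ \sup_{x\in B_E}\sum_{k=1}^n|x_k^*(x)|^p\leq1\Big\}
\]
is finite. For $p=\infty$ one uses $\|f\|_\infty=\sup_{B_{E^*}}|f|$. Every contraction from $E$ into a Banach lattice with $p$-convexity constant one extends to a contractive lattice homomorphism on $\FBL^{(p)}[E]$, and $\FBL^{(p)}[E]$ itself has $p$-convexity constant one \cite{JLTTT,OTTT}.

Borrowing a term from universal algebra, we call a sublattice $X$ of $H[E]$ with a complete lattice norm \emph{relatively free over $E$} if
\begin{enumerate}
\item[(F1)] $\FVL[E]$ is a norm dense sublattice of $X$, and $\|\delta_x\|=\|x\|$ for $x\in E$;
\item[(F2)] for every bounded operator $u:E\to X$ there is a lattice homomorphism $\widehat u:X\to X$ with $\widehat u\delta_x=ux$ for $x\in E$ and $\|\widehat u\|\leq\|u\|$.
\end{enumerate}
The lattices $\FBL^{(p)}[E]$ are relatively free. The following example explains the scope of the definition.

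\begin{example}\rm
Let $\mathcal C$ be a nonempty class of nonzero Banach lattices. For $f\in\FVL[E]$ put $\|f\|=\sup\|\widehat vf\|$, where $v$ runs over the contractions from $E$ into members of $\mathcal C$ and $\widehat v$ is the lattice homomorphism extending $v$. The completion $X$ is the free Banach lattice over $E$ associated with $\mathcal C$. It satisfies (F2): if $u:E\to X$ is a contraction, then $\widehat v\circ\widehat u$ extends the contraction $\widehat v\circ u$. The evaluations at points of $E^*$ extend to $X$, and $X$ is relatively free as soon as they separate its points. Conversely, a relatively free lattice $X$ arises in this way from $\mathcal C=\{X\}$.

The separation condition holds if $\mathcal C$ consists of sequence lattices, since each coordinate of $\widehat v$ is an evaluation. It holds for upper $p$-estimates by \cite{GLTT}. It also holds for every $\mathcal C$ if $E$ has the bounded approximation property. Indeed, let $(T_\alpha)$ be a bounded net of finite rank operators tending pointwise to the identity, and put $u_\alpha x=\delta_{T_\alpha x}$. Then $\widehat{u_\alpha}f\to f$ for all $f\in X$. Moreover $\widehat{u_\alpha}f$ takes the value $f(T_\alpha^*x^*)$ at $x^*$, and it lies in the closure of $\FVL[T_\alpha E]$, where the norm is equivalent to $\|\cdot\|_\infty$. So $f=0$ if all evaluations vanish at $f$.
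\end{example}

Let $X$ be relatively free over $E$. Evaluations are positive functionals on $X$, hence continuous. If $e_1,\dots,e_m\in X_+$ are disjoint and $x_1^*,\dots,x_m^*\in E^*$, then $f\mapsto\sum_kf(x_k^*)e_k$ is a continuous lattice homomorphism. So (F1) and (F2) give
\begin{equation}\label{test}
\Big\|\sum_kf(x_k^*)e_k\Big\|\leq\|f\|\sup_{x\in B_E}\Big\|\sum_kx_k^*(x)e_k\Big\|\qquad(f\in X).
\end{equation}
In particular $|f(x^*)|\leq\|f\|\|x^*\|$, and $X\subseteq\FBL^{(\infty)}[E]$. An equality between two relatively free lattices means equality as sets; their norms are then equivalent.

For a nonzero finite-dimensional subspace $G$ of $E$, let $\A_G$ consist of the functions $x^*\mapsto\varphi(x^*|_G)$ with $\varphi$ continuous and positively homogeneous on $G^*$. We regard them also as functions on $G^*$, and identify $\A_G$ with $C(S_{G^*})$. The sublattice $\FVL[G]$ contains a strong unit of $\A_G$, and it is uniformly dense by the Stone--Weierstrass theorem. Hence $\A_G\subseteq X$, and the norm of $X$ is equivalent on $\A_G$ to the uniform norm.

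\medskip
\textbf{Finite-dimensional subspaces of $E^*$.} Let $\dim E=\infty$. Let $s$ be either $2$ or the infimum of the cotypes of $E^*$, which may be $\infty$. By the theorems of Dvoretzky and of Maurey and Pisier (see \cite{MS}), for every finite set $I$ there is an operator $V:\ell_s(I)\to E^*$ with $\|t\|\leq\|Vt\|\leq2\|t\|$. Helly's lemma, applied to the coordinate functionals on the range of $V$, gives vectors $x_i\in E$ such that
\begin{equation}\label{local}
\|V\|\leq2,\qquad\|x_i\|\leq2,\qquad(Vt)(x_i)=t_i\quad(i\in I,\ t\in\ell_s(I)).
\end{equation}

\textbf{Cardinal invariants.} The dominating number $\dd$ is the least size of a family in $\N^\N$ such that every $\phi\in\N^\N$ is eventually dominated by one of its members. Asking for domination everywhere gives the same number. The cardinal $\cofN$ is the least size of a family of Lebesgue null subsets of $\mathbb R$ such that every null set is contained in one of them. One has $\aleph_1\leq\dd\leq\cofN\leq2^{\aleph_0}$, and each of these inequalities is consistently strict \cite{BJ,Bl}.

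For an infinite cardinal $\kappa$, we write $\cfk$ for the least size of a family of countable subsets of $\kappa$ such that every countable subset is contained in one of them. It equals $1$ if $\kappa=\aleph_0$ and is at least $\kappa$ otherwise.

A \emph{slalom} is a sequence $S=(S(n))$ of finite subsets of $\N$. It \emph{captures} $\phi\in\N^\N$ if $\phi(n)\in S(n)$ for all large $n$. We use the following theorem of Bartoszy\'{n}ski; see \cite[Section 2.3]{BJ} and \cite[Section 5]{Bl}.

\begin{theorem}\label{Bart}
Let $m\in\N^\N$ tend to infinity. The least number of slaloms with $|S(n)|\leq m(n)$ for all $n$ needed to capture all elements of $\N^\N$ is $\cofN$.
\end{theorem}

Our use of slaloms is modelled on the classical computation of the cofinality of the ordered set $\ell_1(\kappa)$, for which see \cite[Sections 523 and 524]{Fr}.

\section{Order denseness}

Throughout this section $X$ is relatively free over $E$, and $G$ denotes a nonzero finite-dimensional subspace of $E$. The main result is Theorem \ref{Main}. We begin with two lemmas that lead to Lipschitz majorants.

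\begin{lemma}\label{Disj}
Let $f_1,\dots,f_n\in\A_G^+$ and $\varepsilon>0$. There are continuous functions $\chi_i:S_{G^*}\to[0,1]$ with disjoint supports such that $\|g\|\geq\|\bigvee_if_i\|-\varepsilon$ whenever $g\in\A_G^+$ satisfies $g\geq f_i$ on $\{\chi_i=1\}$ for every $i$.
\end{lemma}

\begin{proof}
Put $f=\bigvee_if_i$. A positive norm one functional on $X$ that norms $f$ is given on $\A_G$ by a finite positive measure $\mu$ on $S_{G^*}$. By regularity there are disjoint compact sets $K_i\subseteq\{f=f_i\}$ whose union $K$ satisfies $\int_Kf\,d\mu\geq\|f\|-\varepsilon$. Choose the $\chi_i$ with disjoint supports and $\chi_i=1$ on $K_i$. For $g$ as in the statement, $\|g\|\geq\int g\,d\mu\geq\int_Kf\,d\mu$.
\end{proof}

\begin{lemma}\label{Thick}
For $f\in\FVL[G]_+$ and $h\in\A_G^+$ define
\[
f^h(a)=\max\{f(c):c\in G^*,\ \|c-a\|\leq h(a)\}\qquad(a\in G^*).
\]
Then $f^h\in\A_G^+$ and $\|f^h\|\leq(1+\|h\|)\|f\|$.
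\end{lemma}

\begin{proof}
We have $f^h(a)=\max_{b\in B_{G^*}}f(a+h(a)b)$. By compactness, $f^h$ is a uniform limit on $S_{G^*}$ of functions $\bigvee_{i=1}^nf_i$, where $f_i(a)=f(a+h(a)b_i)$ and $b_i\in B_{G^*}$. It suffices to estimate such a supremum.

Given $\varepsilon>0$, take the $\chi_i$ from Lemma \ref{Disj}. Let $h_i\in\A_G$ equal $\chi_ih$ on $S_{G^*}$, and let $x_i^*\in B_{E^*}$ extend $b_i$. Define $u:E\to X$ by
\[
ux=\delta_x+\sum_ix_i^*(x)h_i.
\]
Since $|ux|\leq|\delta_x|+\|x\|h$, we have $\|u\|\leq1+\|h\|$. As $f$ is a lattice-linear expression in finitely many $\delta_x$ with $x\in G$,
\[
(\widehat uf)(a)=f\Big(a+\sum_ih_i(a)b_i\Big).
\]
This function belongs to $\A_G^+$ and equals $f_i$ on $\{\chi_i=1\}$. Therefore $\|\bigvee_if_i\|-\varepsilon\leq\|\widehat uf\|\leq(1+\|h\|)\|f\|$.
\end{proof}

The formula below is the classical Pasch--Hausdorff regularization. The point is that it does not lead out of $X$. Lipschitz conditions always refer to the norm of $E^*$.

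\begin{proposition}\label{Env}
For $f\in X_+$ with $\|f\|\leq1$ put
\[
\Lambda f(x^*)=\sup_{z^*\in E^*}\big(f(z^*)-2\|z^*-x^*\|\big).
\]
Then $\Lambda f$ is $2$-Lipschitz, $f\leq\Lambda f\in X$, and $\|\Lambda f\|\leq2\|f\|$.
\end{proposition}

\begin{proof}
Taking $z^*=x^*$ gives $\Lambda f\geq f\geq0$. So only the points with $f(z^*)\geq2\|z^*-x^*\|$ matter in the supremum. Since $f(z^*)\leq\|x^*\|+\|z^*-x^*\|$, these points satisfy $\|z^*-x^*\|\leq\|x^*\|$. It follows that $\Lambda f$ is finite, positively homogeneous and $2$-Lipschitz. It also follows that, for $f,g$ in the positive part of $B_X$,
\begin{equation}\label{pointwise}
|\Lambda f(x^*)-\Lambda g(x^*)|\leq2\|x^*\|\|f-g\|.
\end{equation}

Suppose that $f,g\in\FVL[G]_+$ have norm at most one. By the Hahn--Banach theorem, $\Lambda f(x^*)=\sup_{c\in G^*}(f(c)-2\|c-a\|)$ with $a=x^*|_G$. Thus $\Lambda f\in\A_G$, and likewise $\Lambda g\in\A_G$. Call $h\in\A_G^+$ \emph{admissible} if, for all $a,c\in G^*$,
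\[
f(c)\geq2\|c-a\|\quad\Longrightarrow\quad\|c-a\|\leq h(a).
\]
As above, $h(a)=\|a\|$ is admissible. If $h$ is admissible and $f(c)\geq2\|c-a\|$, then $2\|c-a\|\leq f(c)\leq f^h(a)$. Hence $\frac12f^h$ is admissible too, and by Lemma \ref{Thick} its norm is at most $\frac12(1+\|h\|)$. The infimum $\alpha$ of the norms of admissible functions therefore satisfies $\alpha\leq\frac12(1+\alpha)$, that is, $\alpha\leq1$.

If $h$ is admissible and $f(c)\geq2\|c-a\|$, then
\[
f(c)-2\|c-a\|\leq\Lambda g(a)+|f-g|(c)\leq\Lambda g(a)+|f-g|^h(a).
\]
So $(\Lambda f-\Lambda g)^+\leq|f-g|^h$. Lemma \ref{Thick} and $\alpha\leq1$ now give
\[
\|(\Lambda f-\Lambda g)^+\|\leq2\|f-g\|.
\]
Taking $g=0$ we get $\|\Lambda f\|\leq2\|f\|$, and by symmetry $\|\Lambda f-\Lambda g\|\leq4\|f-g\|$.

A general $f$ is the limit of a sequence $(f_n)$ in $\FVL[E]_+\cap B_X$. Then $(\Lambda f_n)$ is a Cauchy sequence in $X$, and its limit is $\Lambda f$ by (\ref{pointwise}).
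\end{proof}

We say that $w\in H[E]_+$ \emph{controls} $g\in H[E]$ if for every $\varepsilon>0$ there is $M>0$ such that
\[
|g(x^*+y^*)-g(x^*)|\leq\varepsilon\|x^*\|+Mw(y^*)\qquad(x^*,y^*\in E^*).
\]
If $w_1$ controls $g_1$ and $w_2$ controls $g_2$, then $w_1+w_2$ controls $g_1\vee g_2$ and all linear combinations of $g_1$ and $g_2$. Induction on lattice-linear expressions shows that for $g\in\FVL[E]$ there is even $s\in\FVL[E]_+$ with
\begin{equation}\label{fvl}
|g(x^*+y^*)-g(x^*)|\leq s(y^*)\qquad(x^*,y^*\in E^*).
\end{equation}

\begin{lemma}\label{Control}
\begin{enumerate}
\item[(i)] Every $g\in X$ is controlled by some $w\in X_+$.
\item[(ii)] Let $e,g\in X_+$ with $g\neq0$, and let $w$ control both $e$ and $g$. There is a constant $C$ such that $f\leq Cw$ for every $2$-Lipschitz $f\in X_+$ satisfying $g\leq(e-f)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $g_n\in\FVL[E]$ with $\|g-g_n\|\leq1/n$, and let $s_n$ correspond to $g_n$ as in (\ref{fvl}). The function $r_n=\frac1n\Lambda(n|g-g_n|)\in X$ dominates $|g-g_n|$, is $\frac2n$-Lipschitz and vanishes at $0$. Hence
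\begin{align*}
|g(x^*+y^*)-g(x^*)|&\leq s_n(y^*)+r_n(x^*+y^*)+r_n(x^*)\\
&\leq(s_n+r_n)(y^*)+\tfrac4n\|x^*\|.
\end{align*}
Take $w=\sum_nc_n(s_n+r_n)$, with $c_n>0$ so small that the series converges in $X$.

(ii) Fix $x^*$ with $g(x^*)=1$. Choose $M>0$ such that the increments of $e$ and of $g$ between $x^*$ and $x^*+y^*$ are at most $\frac14+Mw(y^*)$ in absolute value, for all $y^*$. Suppose that $w(y^*)\leq1/(4M)$. Then $g(x^*+y^*)>0$, and so $f(x^*+y^*)<e(x^*+y^*)\leq e(x^*)+1$. Consequently
\[
f(y^*)\leq K:=e(x^*)+1+2\|x^*\|.
\]
By positive homogeneity, $f\leq4MKw$.
\end{proof}

We can now pass from approximation from below to domination from above. For the pair $\FBL^{(p)}[E]\subseteq\FBL^{(q)}[E]$ and $D=\emptyset$, the next statement is contained in \cite{PMT}.

\begin{proposition}\label{Red}
Let $Z\neq\{0\}$ be a sublattice of $X$ such that each element of $Z$ is controlled by an element of $Z_+$. Suppose that $D\subseteq X$ and that $Z\cup D$ generates an order dense sublattice. Then there is $P\subseteq X_+$ with $|P|\leq\max(|D|,\aleph_0)$ such that every $f\in X_+$ is dominated by an element of $P+Z_+$. If $D=\emptyset$, one can take $P=\{0\}$.
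\end{proposition}

\begin{proof}
For $d\in D$ choose $w_d\in X_+$ controlling $d$. Let $P$ consist of $0$ and all finite sums of the $w_d$, with repetitions allowed. The set $P+Z_+$ is closed under addition, so each element of the sublattice $Z'$ generated by $Z\cup D$ is controlled by an element of $P+Z_+$.

Fix $e\in Z_+$ with $\|e\|>2$. It suffices to treat $f\in X_+$ with $\|f\|\leq1$. Since $\|\Lambda f\|\leq2$, we have $(e-\Lambda f)^+\neq0$, and there is $g\in Z'$ with $0<g\leq(e-\Lambda f)^+$. Let $w\in P+Z_+$ control $e$ and $g$. By Lemma \ref{Control}(ii), $f\leq\Lambda f\leq Cw$ for some positive integer $C$.
\end{proof}

The next lemma bounds the size of such a set $P$ from below. For a nonempty set $B\subseteq X_+$ we write
\[
B_n=\{f\in X_+:f\leq y_1+\dots+y_n\text{ for some }y_1,\dots,y_n\in B\}.
\]
These sets increase with $n$, and $B_n+B_k\subseteq B_{n+k}$. Also, $0\leq f\leq f'$ implies $\dist(f,B_n)\leq\dist(f',B_n)$: if $y\in B_n$, then $f\wedge y\in B_n$ and $0\leq f-f\wedge y\leq|f'-y|$.

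\begin{lemma}\label{Count}
Suppose that $\bigcup_nB_n$ is dense in $X_+$. Let $P\subseteq X_+$ be such that every $f\in X_+$ is dominated by an element of $P+\bigcup_nB_n$. Consider the following conditions.
\begin{enumerate}
\item[(a)] For every $n$ there is $h\in X_+$ with $\|h\|\leq1$ and $\dist(h,B_n)\geq\frac12$.
\item[(b)] For every $n$ there is $m$ with the following property. For every $M$ there are $h_1,\dots,h_M\in X_+$ of norm at most one such that, whenever $g\in X_+$ and $\|g\|\leq n$, at most $m$ indices $k$ satisfy $(h_k-g)^+\in B_n$.
\end{enumerate}
If (a) holds, then $|P|\geq\dd$. If (a) and (b) hold, then $|P|\geq\cofN$.
\end{lemma}

\begin{proof}
Assume (a), and let $h_j$ be the element it provides for $n=j$. For $g\in P$ choose $\beta_g\in\N^\N$ with $\dist(2^ng,B_{\beta_g(n)})<\frac12$ for all $n$. Given $\phi\in\N^\N$, there are $g\in P$, $R\in\N$ and $y\in B_R$ with $\sum_n2^{-n}h_{\phi(n)}\leq g+y$. Then $h_{\phi(n)}\leq2^ng+2^ny$, and so
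\[
\dist\big(h_{\phi(n)},B_{\beta_g(n)+2^nR}\big)<\tfrac12.
\]
This forces $\phi(n)<\beta_g(n)+2^nR$. Thus the functions $n\mapsto\beta_g(n)+4^n$, $g\in P$, form a dominating family, and $|P|\geq\dd$.

Assume also (b), and let $m(n)\geq n$ be a number it provides for $4^n$. Fix an everywhere dominating family $\mathcal D\subseteq\N^\N$ of size $\dd$. For $b\in\mathcal D$ and $n\in\N$, let $h^b_{n,k}$, $k\leq b(n)$, be the elements given by (b) for $4^n$ and $M=b(n)$. For $g\in P$ put
\[
S_{b,g}(n)=\{k\leq b(n):(h^b_{n,k}-2^ng)^+\in B_{4^n}\}
\]
if $\|g\|\leq2^n$, and $S_{b,g}(n)=\emptyset$ otherwise. Then $|S_{b,g}(n)|\leq m(n)$.

Given $\phi\in\N^\N$, choose $b\in\mathcal D$ with $\phi\leq b$. Then choose $g\in P$, $R\in\N$ and $y\in B_R$ with $\sum_n2^{-n}h^b_{n,\phi(n)}\leq g+y$. We have $(h^b_{n,\phi(n)}-2^ng)^+\leq2^ny\in B_{2^nR}$, so $S_{b,g}$ captures $\phi$. By Theorem \ref{Bart}, $\cofN\leq\dd\cdot|P|=|P|$.
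\end{proof}

The last lemma isolates what distinguishes $\FBL^{(\infty)}[E]$ from all the other relatively free lattices.

\begin{lemma}\label{NotAM}
If $X\neq\FBL^{(\infty)}[E]$, then for every $C>0$ there are disjoint $e_1,\dots,e_m\in X_+$ such that $\|\sum_ke_k\|>C$ and $\|\sum_kt_ke_k\|\leq\|t\|_{\ell_2^m}$ for all $t\in\mathbb R^m$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $C$. By scaling, every finite disjoint family in $X_+$ satisfies $\|\sum_ke_k\|\leq C\max_{t\in B_{\ell_2^m}}\|\sum_k|t_k|e_k\|$. Applying this twice, and then the Cauchy--Schwarz inequality, we obtain
\[
\Big\|\sum_ke_k\Big\|\leq C^2\max_{s,t\in B_{\ell_2^m}}\Big\|\sum_k|s_kt_k|e_k\Big\|\leq C^2\max_k\|e_k\|.
\]
Lemma \ref{Disj}, with $g=\sum_i\chi_if_i$, now gives $\|\bigvee_if_i\|\leq C^2\max_i\|f_i\|$ for all $f_1,\dots,f_n\in\A_G^+$.

If $f\in\FVL[G]$ and $(x_i)$ is a finite $\frac12$-net in $B_G$, then $|f|\leq2\|f\|_\infty\bigvee_i|\delta_{x_i}|$. So $\|f\|\leq2C^2\|f\|_\infty$. The two norms are therefore equivalent on $\FVL[E]$, and $X=\FBL^{(\infty)}[E]$.
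\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{Main}
Let $X$ be relatively free over a Banach space $E$ of density character $\kappa$. Then
\[
\Delta(\FVL[E],X)=
\begin{cases}
0 & \text{if }\dim E<\infty,\\
\dd\cdot\cfk & \text{if }\dim E=\infty\text{ and }X=\FBL^{(\infty)}[E],\\
\cofN\cdot\cfk & \text{if }\dim E=\infty\text{ and }X\neq\FBL^{(\infty)}[E].
\end{cases}
\]
For infinite-dimensional $E$, the last case includes $X=\FBL^{(p)}[E]$ for all $1\leq p<\infty$.
\end{theorem}

\begin{proof}
If $\dim E<\infty$, then $X=\A_E=\FBL^{(\infty)}[E]$, and $\FVL[E]$ is order dense by \cite{AD}. Let $\dim E=\infty$. Then $\FBL^{(p)}[E]\neq\FBL^{(\infty)}[E]$ for $p<\infty$ by \cite[Section 3]{LaT}, which is the last assertion. Denote by $\lambda$ the cardinal claimed in the statement, and note that $\lambda\geq\kappa$.

\medskip
\textbf{Upper bound.} Let $Q$ be a dense additive subgroup of $X$ of size $\kappa$. Let $\mathcal Q$ be a family of $\cfk$ countable subsets of $Q$ such that every countable subset lies in one of them. For $A\in\mathcal Q$ and $n\geq1$, enumerate $\{0\}\cup\{a\in A:\|a\|\leq4^{-n}\}$ as $(a_{A,n,k})_{k\in\N}$, with repetitions allowed.

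We choose a family $\mathcal S$ of slaloms capturing all of $\N^\N$. If $X\neq\FBL^{(\infty)}[E]$, we take $\cofN$ slaloms with $|S(n)|\leq2^n$. If $X=\FBL^{(\infty)}[E]$, we take the slaloms $S(n)=\{1,\dots,b(n)\}$ with $b$ in a dominating family of size $\dd$. In both cases the series
\[
g_{A,S}=\sum_{n\geq1}\ \bigvee_{k\in S(n)}|a_{A,n,k}|\qquad(A\in\mathcal Q,\ S\in\mathcal S)
\]
converges in $X$, an empty supremum being $0$. Indeed, its $n$th term has norm at most $2^{-n}$ in the first case, and uniform norm at most $4^{-n}$ in the second.

Every $f\in X$ can be written as $\sum_{n\geq0}a_n$ with $a_n\in Q$ and $\|a_n\|\leq4^{-n}$ for $n\geq1$. Choose $A\in\mathcal Q$ containing all the $a_n$, write $a_n=a_{A,n,\phi(n)}$ for $n\geq1$, and let $S\in\mathcal S$ capture $\phi$. Then $|f|\leq\sum_{n\leq n_0}|a_n|+g_{A,S}$ for some $n_0$. Hence there is a set $W\subseteq X_+$ of size at most $\lambda$ such that every element of $X$ is dominated by an element of $W$.

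Let $D=\{(a-2^{-n}w)^+:a\in Q,\ w\in W,\ n\in\N\}$, so that $|D|\leq\lambda$. Given $f>0$, choose $a_n\in Q$ with $\|f-a_n\|\leq4^{-n}$, and $w\in W$ with $w\geq\sum_n2^n|f-a_n|$. The elements $(a_n-2^{-n}w)^+$ of $D$ lie in $[0,f]$ and converge to $f$, so one of them is nonzero. Thus $\Delta(\FVL[E],X)\leq\lambda$.

\medskip
\textbf{Lower bound: the factor $\dd$.} Suppose now that $D$ is any set such that $\FVL[E]\cup D$ generates an order dense sublattice. By (\ref{fvl}), Proposition \ref{Red} applies to $Z=\FVL[E]$; let $P$ be the set it gives. As $\lambda$ is uncountable, it suffices to show that $|P|\geq\lambda$. Put $B=\{|\delta_x|:x\in B_E\}$. Then $\FVL[E]_+\subseteq\bigcup_nB_n$, so we are in the setting of Lemma \ref{Count}. Note that each element of $B_n$ vanishes on a subspace of $E^*$ of codimension at most $n$.

Suppose that (a) fails for some $n$. Then every positive $h\in B_X$ satisfies $h\leq y+\frac12h'$ with $y\in B_n$ and $0\leq h'\in B_X$. After $k$ iterations we get $h\leq y+2^{-k}h'$ with $y\in B_{kn}$ and $0\leq h'\in B_X$. Put $N=kn+1$, take $V:\ell_2^N\to E^*$ and $x_1,\dots,x_N$ as in (\ref{local}), and apply this to $h=\frac1{2N}\sum_j|\delta_{x_j}|$. There is a unit vector $t\in\ell_2^N$ with $y(Vt)=0$. Therefore
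\[
\frac1{2(kn+1)}\leq h(Vt)\leq2^{-k}h'(Vt)\leq2^{1-k},
\]
which is false for large $k$. So (a) holds, and $|P|\geq\dd$.

\medskip
\textbf{Lower bound: the factor $\cofN$.} Let $X\neq\FBL^{(\infty)}[E]$. We verify (b). Given $n$, put $N=n+1$ and take $e_1,\dots,e_m$ from Lemma \ref{NotAM} with $C=4nN$. Given $M$, apply (\ref{local}) with $s=2$ and $I=\{1,\dots,M\}\times\{1,\dots,N\}$, and put
\[
h_k=\frac1{2N}\sum_{j=1}^N|\delta_{x_{k,j}}|\qquad(k\leq M).
\]
Suppose that $g\in X_+$ and $(h_k-g)^+\in B_n$. Since $N>n$, there is a unit vector $t^k$ supported on $\{k\}\times\{1,\dots,N\}$ such that $(h_k-g)^+$ vanishes at $Vt^k$. Hence $g(Vt^k)\geq h_k(Vt^k)\geq1/(2N)$.

Suppose that this happens for $m$ distinct indices $k_1,\dots,k_m$. The vectors $t^{k_l}$ are orthonormal, so for $x\in B_E$ we have
\[
\Big\|\sum_l(Vt^{k_l})(x)e_l\Big\|\leq\Big(\sum_l|(Vt^{k_l})(x)|^2\Big)^{1/2}\leq2.
\]
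By (\ref{test}), $2\|g\|\geq\frac1{2N}\|\sum_le_l\|>2n$. This proves (b), and so $|P|\geq\cofN$.

\medskip
\textbf{Lower bound: the factor $\cfk$.} We may assume that $\kappa$ is uncountable. By transfinite recursion choose $x_\alpha\in E$, $\alpha<\kappa$, with $\|x_\alpha\|\leq2$ and $\dist(x_\alpha,E_\alpha)=1$, where $E_\alpha$ is the closed span of $\{x_\beta:\beta<\alpha\}$. Each $g\in P$ is the limit of a sequence in $\FVL[E]$, so it vanishes on $F_g^\perp$ for some separable closed subspace $F_g$ of $E$. Put
\[
C_g=\{\alpha<\kappa:x_\alpha\in F_g+E_\alpha\}.
\]
For $\alpha\in C_g$ choose $v_\alpha\in F_g\cap(x_\alpha+E_\alpha)$. If $\beta<\alpha$ are in $C_g$, then $v_\beta\in E_\alpha$, and so $\|v_\alpha-v_\beta\|\geq1$. Hence $C_g$ is countable. Moreover, the vectors $x_\alpha$ with $\alpha\notin C_g$ are linearly independent modulo $F_g$, as one sees by considering the largest index in a linear relation.

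Let $A=\{\alpha_j:j\in\N\}\subseteq\kappa$. There are $g\in P$ and $z_1,\dots,z_n\in E$ such that
\[
\sum_j2^{-j}|\delta_{x_{\alpha_j}}|\leq g+\sum_{i=1}^n|\delta_{z_i}|.
\]
By the Hahn--Banach theorem, all the $x_{\alpha_j}$ belong to the closed subspace $F_g+\operatorname{span}\{z_1,\dots,z_n\}$. So $A\setminus C_g$ is finite.

As $A$ was arbitrary, $\kappa\setminus\bigcup_{g\in P}C_g$ is finite, whence $|P|\geq\kappa$. Furthermore, every countable subset of $\kappa$ lies in the union of some $C_g$ and a finite set. Thus $\cfk\leq|P|\cdot\kappa=|P|$, which completes the proof.
\end{proof}

The proof shows that, for infinite-dimensional $E$, the same cardinal is the least number of generators of an order dense sublattice of $X$. In other words, having all of $\FVL[E]$ at our disposal saves nothing. For instance, the statement that $\FBL^{(1)}[\ell_2]$ has an order dense sublattice with fewer than $2^{\aleph_0}$ generators is independent of ZFC.

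We turn to induced homomorphisms. Let $Y$ be relatively free over $F$, let $T:F\to E$ be a bounded operator, and put $\overline Tf=f\circ T^*$. If $\overline T(Y)\subseteq X$, then $\overline T:Y\to X$ is a lattice homomorphism, hence bounded. This is the case for every $T$ when $Y=\FBL^{(p)}[F]$ and $X=\FBL^{(q)}[E]$ with $p\leq q$.

\begin{theorem}\label{Onto}
Let $X$ and $Y$ be relatively free over $E$ and $F$ respectively, and let $T:F\to E$ be a bounded operator with $\overline T(Y)\subseteq X$.
\begin{enumerate}
\item[(i)] $\overline T(Y)$ is order dense in $X$ if and only if $\overline T(Y)=X$.
\item[(ii)] If $T$ has dense range and $\overline T(Y)\neq X$, then $\Delta(\overline T(Y),X)\geq\dd$.
\end{enumerate}
In particular, a relatively free lattice over $E$ is never order dense in a strictly larger one.
\end{theorem}

\begin{proof}
Put $Z=\overline T(Y)$. If $w$ controls $g$, then $\overline Tw$ controls $\overline Tg$. So by Lemma \ref{Control}(i), applied to $Y$, Proposition \ref{Red} applies to $Z$ whenever $Z\neq\{0\}$.

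We first prove (ii). The closure of $Z$ is a sublattice containing every $\delta_x$, so $Z$ is norm dense. Put $B=\{\overline Tg:g\in Y_+,\ \|g\|\leq1\}$. Then $\bigcup_nB_n$ contains $Z_+$ and is dense in $X_+$. By Proposition \ref{Red} and Lemma \ref{Count}, it suffices to verify (a).

Suppose that (a) fails for some $n$. Then each $f\in X_+$ satisfies $f\leq\overline Tg+f'$ for some $g\in Y_+$ and $f'\in X_+$ with $\|g\|\leq n\|f\|$ and $\|f'\|\leq\frac12\|f\|$. Iterating and summing, we find $g\in Y_+$ with $f\leq\overline Tg$ and $\|g\|\leq2n\|f\|$. Apply this to $f=|\overline Tg_0|$, where $g_0\in Y$. The element $g_1=(g_0\wedge g)\vee(-g)$ satisfies
\[
\overline Tg_1=\overline Tg_0\qquad\text{and}\qquad\|g_1\|\leq2n\|\overline Tg_0\|.
\]
Hence $Z$ is closed, so $Z=X$, contrary to the hypothesis.

For (i), suppose that $Z$ is order dense. By Proposition \ref{Red} with $D=\emptyset$, each $|\delta_x|$ is dominated by an element of $Z$. If $T^*x^*=0$, then all elements of $Z$ vanish at $x^*$, so $x^*=0$. Thus $T$ has dense range, and (ii) gives $Z=X$. The converse is trivial.
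\end{proof}

For example, the free lattice with an upper $p$-estimate over $E$ is order dense in $\FBL^{(p)}[E]$ only when the two coincide. Within the $p$-convex scale, the bound in (ii) can almost always be replaced by an exact value.

\begin{theorem}\label{PQ}
Let $E$ be separable and $1\leq p<q\leq\infty$. Suppose that $\FBL^{(p)}[E]\neq\FBL^{(q)}[E]$, and put $\Delta=\Delta(\FBL^{(p)}[E],\FBL^{(q)}[E])$. Then $\dd\leq\Delta\leq\cofN$. Moreover:
\begin{enumerate}
\item[(i)] if $q=\infty$, then $\Delta=\dd$;
\item[(ii)] if $q<\infty$, then $\Delta=\cofN$, except possibly when $q=2$ and $E^*$ has cotype $s$ for every $s>2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis forces $\dim E=\infty$. The two bounds and (i) follow from Theorems \ref{Main} and \ref{Onto}. Let $q<\infty$, and define $r\in[1,2]$ by requiring that its conjugate exponent $r'$ be the infimum of the cotypes of $E^*$.

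We claim that $r\leq q$. Otherwise choose $q<s<r$. Then $E^*$ has cotype $s'$, so its identity is $(s',1)$-summing. By \cite[Section 9]{OTTT}, this is equivalent to $\FBL^{(1)}[E]$ satisfying an upper $s$-estimate. Hence $\FBL^{(1)}[E]$ is $q$-convex \cite[Theorem 1.f.7]{LT}, and it has an equivalent lattice norm with $q$-convexity constant one \cite[Proposition 1.d.8]{LT}. By the universal property, $\|\cdot\|_1$ and $\|\cdot\|_q$ are equivalent on $\FVL[E]$. Since $\|\cdot\|_p$ lies between them, this contradicts the hypothesis.

The exception in (ii) is the case $r=q=2$. So we may assume that $r<q$ or $r=q<2$. Consider $a_N(t)=(\frac1N\sum_{j=1}^N|t_j|^q)^{1/q}$, for $t\in\ell_{r'}^N$, as an element of $\FBL^{(p)}[\ell_r^N]$. We show that its norm tends to infinity with $N$.

If $r<q$, put $s=\max(p,r)<q$. Extending the formal identity $\ell_r^N\to\ell_s^N$ gives $\|a_N\|_p\geq N^{1/s-1/q}$. If $r=q<2$, embed $\ell_q^N$ isometrically into $L_p$ by means of independent, identically distributed symmetric $q$-stable variables $\theta_j$. Then
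\[
\|a_N\|_p\geq\Big\|\Big(\frac1N\sum_{j=1}^N|\theta_j|^q\Big)^{1/q}\Big\|_{L_p}.
\]
Since $\mathbb E|\theta_1|^q=\infty$, the right-hand side tends to infinity by the strong law of large numbers and Fatou's lemma.

Let $X=\FBL^{(q)}[E]$ and let $B$ be the positive part of the unit ball of $\FBL^{(p)}[E]$. By the proof of Theorem \ref{Onto}, it only remains to verify condition (b) of Lemma \ref{Count}. Given $n$, choose $N$ and $t^1,\dots,t^L\in\ell_{r'}^N$ with
\[
\sup_{x\in B_{\ell_r^N}}\sum_i|t^i(x)|^p\leq1\qquad\text{and}\qquad\Big(\sum_ia_N(t^i)^p\Big)^{1/p}\geq4n+2.
\]
Given $M$, apply (\ref{local}) with exponent $r'$ and $I=\{1,\dots,M\}\times\{1,\dots,N\}$. Let $V_k:\ell_{r'}^N\to E^*$ be the restriction of $V$ to the $k$th block, and put
\[
h_k=\frac12\Big(\frac1N\sum_{j=1}^N|\delta_{x_{k,j}}|^q\Big)^{1/q}.
\]
Then $\|h_k\|_q\leq1$ and $h_k(V_kt)=\frac12a_N(t)$.

Let $g\in X_+$ with $\|g\|_q\leq n$, and let $J$ be the set of indices $k$ with $(h_k-g)^+\in B_n$. For $k\in J$ we have $h_k\leq g+y$ for some $y\geq0$ with $\|y\|_p\leq n$. The $\ell_p$-norm of $(h_k(V_kt^i))_i$ is at least $2n+1$, while that of $(y(V_kt^i))_i$ is at most $2n$. So $g(V_kt^{i(k)})\geq1/L$ for some $i(k)$. Since $\|t^i\|\leq1$, the blocks are disjoint and $r\leq q$, we have for $x\in B_E$
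\[
\Big(\sum_{k\in J}|(V_kt^{i(k)})(x)|^q\Big)^{1/q}\leq\Big(\sum_{k\in J}\|V_k^*x\|_{\ell_r^N}^r\Big)^{1/r}\leq2.
\]
Therefore $|J|^{1/q}/L\leq2\|g\|_q\leq2n$. Thus $|J|\leq(2nL)^q$, a bound that does not depend on $M$.
\end{proof}

We do not know the exact value in the exceptional case of (ii).

We finish with two more applications of Lemma \ref{Control}. For $Y=\FBL^{(p)}[F]$ and $X=\FBL^{(p)}[E]$, part (ii) below and its converse were proved in \cite{PMT}. We do not claim the converse in general.

\begin{proposition}
Let $Y$ be relatively free over $F$.
\begin{enumerate}
\item[(i)] Let $U$ be a nonzero positive $\sigma$-order continuous operator from $Y$ into a Banach lattice. There is $C$ such that, for all $x\in F$ and all Lipschitz $f\in Y_+$,
\[
\|x\|\leq C\big\|U|\delta_x|\big\|\qquad\text{and}\qquad\|f\|\leq C\big(\|Uf\|+\Lip f\big).
\]
\item[(ii)] If an induced homomorphism $\overline T:Y\to X$ is nonzero and $\sigma$-order continuous, then it is an isomorphic embedding.
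\end{enumerate}
\end{proposition}

\begin{proof}
(i) If one of the estimates fails for every $C$, there are $f_n\in Y_+$ with $\|f_n\|=n$ and $\|Uf_n\|\leq2^{-n}$, which are either all of the form $|\delta_{x_n}|$ or all $2$-Lipschitz. Choose $e\in Y_+$ with $\|Ue\|>1$. For every $N$,
\[
U\Big(\Big(e-\sum_{n=1}^Nf_n\Big)^+\Big)\geq\Big(Ue-\sum_{n=1}^\infty Uf_n\Big)^+>0.
\]
So the decreasing sequence $(e-\sum_{n\leq N}f_n)^+$ has a lower bound $g>0$ in $Y$, and $g\leq(e-f_n)^+$ for all $n$.

In the Lipschitz case, Lemma \ref{Control} shows that $(f_n)$ is order bounded, a contradiction. In the other case we use that $g$ is norm continuous, hence strictly positive on some open ball of $F^*$. On that ball $|y^*(x_n)|\leq e(y^*)\leq\|e\|\|y^*\|$. So $(x_n)$ is bounded, again a contradiction.

(ii) By (i), $\|x\|\leq C\|Tx\|$. Hence every $y^*\in F^*$ equals $T^*x^*$ for some $x^*$ with $\|x^*\|\leq C\|y^*\|$. Let $F_0\subseteq F$ be nonzero and finite-dimensional, and let $f\in\FVL[F_0]_+$ with $\|\overline Tf\|\leq1$. By the proof of Proposition \ref{Env}, $\Lambda(\overline Tf)\in\A_{T(F_0)}$. So $\Lambda(\overline Tf)=\overline Tf'$ for some $f'\in\A_{F_0}\subseteq Y$. Then $f\leq f'$, $\Lip f'\leq2C$ and $\|\overline Tf'\|\leq2$. By (i), $\|f\|\leq C(2+2C)$. Since $\overline T$ preserves moduli and $\FVL[F]$ is dense, $\overline T$ is bounded below.
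\end{proof}

Recall that $X$ has the \emph{$c$-Fatou property} if $0\leq f_\alpha\uparrow f$ implies $\|f\|\leq c\sup_\alpha\|f_\alpha\|$. For $X=\FBL^{(p)}[E]$ the following is a theorem of \cite{IO}.

\begin{proposition}
If $X$ has the $c$-Fatou property for some $c$, then every norm bounded increasing net in $X_+$ is order bounded.
\end{proposition}

\begin{proof}
Let $(f_\alpha)$ be an increasing net in $X_+\cap B_X$. The net $(\Lambda f_\alpha)$ is increasing and bounded in norm by $2$. Take $e\in X_+$ with $\|e\|>2c$. Then $e$ is not the supremum of the elements $e\wedge\Lambda f_\alpha$. So there is $g>0$ with $g\leq e-e\wedge\Lambda f_\alpha=(e-\Lambda f_\alpha)^+$ for all $\alpha$. By Lemma \ref{Control}, $(\Lambda f_\alpha)$ is order bounded, and hence so is $(f_\alpha)$.
\end{proof}

\end{document}
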